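# Ordering Decides Whether Nearest and Radial Neighbors Approximations of Gaussian Processes Converge

Claude

*Autonomous unpublished manuscript*

## Abstract

A Vecchia approximation orders $n$ locations and conditions each on a few earlier ones. We show that, on a fixed domain, the ordering can change the number of nearest neighbors required from a constant to a positive fraction of $n$. The results hold for every Matérn covariance in every dimension $d\ge2$, without boundary conditions. On a grid in coordinate order, the squared Wasserstein-2 error is at least $cn$ whenever at most $cn$ nearest neighbors are used. Under a random ordering, order $\log n$ nearest neighbors give convergence in the uniform norm. Under the maximin ordering, any diverging number does. The upper bounds follow from one geometric theorem for arbitrary orderings. It also yields a radial neighbors graph that is accurate for every design and ordering, and has bounded expected parent sets when a quasi-uniform design is ordered at random.

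## 1. Introduction

Gaussian processes are the standard model for spatial dependence, but evaluating or simulating one at $n$ locations by direct methods takes $O(n^3)$ operations. Remedies include low-rank models (Banerjee et al., 2008), covariance tapering (Furrer et al., 2006) and the approximation of Vecchia (1988), which orders the locations and conditions each on a small set of earlier parents. The last construction underlies the nearest neighbor Gaussian process (Datta et al., 2016), the radial neighbors Gaussian process (Zhu et al., 2024) and sequential Gaussian simulation.

The choice of ordering has rested largely on experiments. Sorting by a coordinate is the traditional default (Katzfuss & Guinness, 2021). Stein et al. (2004) found that remote parents improve it. Guinness (2018) found that maximin and even random orderings can be far more accurate. Emery & Peláez (2011) and Nussbaumer et al. (2018) studied the same question numerically for sequential simulation.

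Existing theory does not explain these differences. Zhu et al. (2024) bound the Wasserstein error for every ordering, but their bounds do not vanish on a fixed domain. They ask for lower bounds, and whether remote locations help. Schäfer et al. (2021) and Kang et al. (2024) prove Kullback–Leibler convergence on a fixed domain with polylogarithmically many parents. They use the maximin ordering and, for Matérn smoothness $\nu$, need $\nu+d/2$ to be an integer and the process to vanish outside the domain. Szabo & Zhu (2024) obtain posterior contraction rates for layered graphs without requiring closeness to the original process.

This paper proves a separation between the orderings in common use. For any Matérn process on a grid, the results are as follows.

| Ordering | Nearest neighbors $m$ needed for $W_2^2/n\to0$ |
|---|---|
| Coordinate | $m>cn$ is necessary |
| Random | $m\ge C\log n$ is sufficient |
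| Maximin | $m\to\infty$ is sufficient |

We also show that the center-out graph of Zhu et al. (2024) needs polynomially many parents to reproduce the variances of contrasts. A random ordering does so with polylogarithmically many.

## 2. Neighbor Graphs and Their Gaussian Processes

### 2.1. Orderings and Graphs

Let $\Omega=[0,1]^d$ with $d\ge2$, and let $\mathcal D=\{w_1,\dots,w_n\}\subset\Omega$ be an ordered set of distinct locations. Write $\mathcal D_i=\{w_j:j<i\}$ for the predecessors of $w_i$, and $B(x,t)$ for an open ball. A graph assigns parent sets $\mathrm{pa}(w_i)\subset\mathcal D_i$. The *nearest neighbors graph* uses the $\min(m,i-1)$ nearest predecessors, with ties broken by the ordering. The *radial neighbors graph* uses $\mathcal D_i\cap B(w_i,\rho)$.

We consider four orderings.

- A *coordinate* ordering sorts by $v^{\mathsf T}w$ for a fixed $v\ne0$, with ties broken lexicographically.
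- The *center-out* ordering sorts by distance from the mean location.
- A *maximin* ordering always takes next a location farthest from those already taken.
- A *random* ordering is a uniform permutation.

The *grid* is $\{h,2h,\dots,1\}^d$, so that $n=h^{-d}$. A design is *quasi-uniform* if its points are at least $n^{-1/d}/C_0$ apart and every point of $\Omega$ is within $C_0n^{-1/d}$ of one of them.

### 2.2. Construction of an Adaptive Radial Graph

Fix $A>1$ and define
$$
\rho_i(x)=\sup_{y\in\Omega}\{A\operatorname{dist}(y,\mathcal D_i)-\|x-y\|/5\}.\tag{1}
$$
The *adaptive radial graph* has $\mathrm{pa}(w_i)=\mathcal D_i\cap B\{w_i,\rho_i(w_i)\}$. Its radius is about $A$ times the size of the nearby gaps between predecessors. It extends to arbitrary orderings the shrinking radii that Schäfer et al. (2021) use with the maximin ordering.

### 2.3. Gaussian Processes from Neighbor Graphs

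Let $Z$ be a centered Gaussian process with Matérn covariance
$$
K_0(t)=\tau^2\,2^{1-\nu}\Gamma(\nu)^{-1}(\phi t)^\nu\mathcal K_\nu(\phi t),\qquad \nu,\phi,\tau>0,
$$
and put $s=\nu+d/2$. Let $r_i$ be the linear functional with
$$
r_i(Z)=\frac{Z(w_i)-E\{Z(w_i)\mid Z_{\mathrm{pa}(w_i)}\}}{\operatorname{var}\{Z(w_i)\mid Z_{\mathrm{pa}(w_i)}\}^{1/2}} .
$$
The approximation $\hat Z$ is the Gaussian vector on $\mathcal D$ for which $r_1(\hat Z),\dots,r_n(\hat Z)$ are independent standard normal variables. Let $\Sigma$ and $\hat\Sigma$ be the covariance matrices of $Z$ and $\hat Z$ on $\mathcal D$.

Positive constants $c,C$ may depend on $d,\nu,\phi,\tau,v,C_0$ and the constant $\Lambda$ below. They never depend on $n$, $m$ or $A$.

## 3. Theoretical Properties

### 3.1. Distances Between Gaussian Processes

With infima taken over couplings of $\hat Z$ and $Z$, define
$$
W_2^2=\inf E\sum_i\{\hat Z(w_i)-Z(w_i)\}^2,\qquad
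\mathcal E_\infty=\inf E\max_i\{\hat Z(w_i)-Z(w_i)\}^2,
$$
and let $\mathcal E_{\rm cov}=n^{-2}\sum_{i,j}|\hat\Sigma_{ij}-\Sigma_{ij}|$. The Cauchy–Schwarz inequality gives
$$
\mathcal E_{\rm cov}\le2\tau(W_2^2/n)^{1/2}+W_2^2/n,\qquad W_2^2/n\le\mathcal E_\infty.\tag{2}
$$
We bound the weakest of these errors from below and the strongest from above.

These three errors are insensitive to fine spatial scales. We therefore also use
$$
\mathcal R_k=\sup_L\left|\frac{\operatorname{var}L(\hat Z)}{\operatorname{var}L(Z)}-1\right|,
$$
where $L$ ranges over nonzero linear combinations of the values at $k$ or fewer locations. For example, $\mathcal R_2$ bounds the relative error of the variogram at all lags.

### 3.2. Failure of Sweeping Orderings

**Theorem 1.** *There is $c>0$ with the following property. Let $\mathcal D$ be a grid in coordinate order. For the nearest neighbors graph with $1\le m\le cn$, and for the radial neighbors graph with $h\le\rho\le c$,*
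$$
\mathcal E_{\rm cov}\ge c,\qquad W_2^2\ge cn .
$$

Since $m=n-1$ is exact, the order $n$ of the threshold is sharp. The restriction $d\ge2$ is needed, because on a line one neighbor reproduces the exponential covariance exactly.

An example illustrates the mechanism. Take $d=2$, $\nu=1/2$ and $m=2$. The recursion defining $\hat Z$ is then a finite difference scheme for $\{\partial_1+\partial_2+(2-\sqrt2)\phi\}\hat Z=0$, with noise that averages out as $h\to0$. The proof extracts a differential equation of this kind whenever $m=o(n)$, and shows that no Matérn process solves one causally. Whittle (1954) observed that a planar autoregression need not have an exact one-sided form of finite order. Theorem 1 rules out even approximation by kriging on growing neighborhoods.

Remote parents remove this obstruction without any change of ordering. Divide $\Omega$ into $m$ congruent cubes, call the first location in each cube a knot, and give every location all earlier knots as parents. The knots then have their exact joint law. Coupling $\hat Z$ and $Z$ to agree there gives $W_2^2/n\le4\{\tau^2-K_0(d^{1/2}m^{-1/d})\}$. In coordinate order, a fixed number of remote parents is therefore more accurate than $cn$ nearest neighbors.

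The next result concerns the graph that Zhu et al. (2024) use in practice.

**Theorem 2.** *Let $k=2\lfloor s\rfloor+4$. Consider the radial neighbors graph on a grid in center-out order, with $n\ge C$ and $h<\rho\le h^{(d+1)/(d+2)}$. Then $\mathcal R_k\ge c$.*

This range of radii allows parent sets of size up to order $n^{1/(d+2)}$.

### 3.3. Rate of Approximation

A sweep leaves half of each neighborhood empty. The following condition asks that the predecessors fill it.

**Condition 1.** For some $n_0$, we have $\mathrm{pa}(w_i)=\mathcal D_i$ for $i\le n_0$. There is $\Lambda\ge1$, and for each $i>n_0$ there are $\rho_i\in(0,2d^{1/2}]$ and $\delta_i>0$, such that:

(a) $\mathcal D_i\cap B(w_i,\rho_i)\subset\mathrm{pa}(w_i)\subset B(w_i,\Lambda\rho_i)$;

(b) every point of $\Omega\cap B(w_i,\rho_i)$ is within $\delta_i\rho_i$ of $\mathcal D_i$;

(c) if $n_0<j<i$ and $\|w_i-w_j\|\le\Lambda\rho_i+\rho_j$, then $\rho_i\le\Lambda\rho_j$.

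Part (c) is automatic for nonincreasing radii. Put
$$
\bar\delta=\max_i\delta_i,\qquad \delta=\max_i\frac{\delta_i}{\log(8d/\rho_i)}\le\bar\delta,\qquad J=\max_i\log(8d/\rho_i).
$$

**Theorem 3.** *There is $\delta_0>0$, depending only on $d,\nu,\phi,\Lambda$, such that every design, ordering and graph satisfying Condition 1 with $\bar\delta\le\delta_0$ has*
$$
\mathcal E_\infty\le C\delta^{2\nu+2/3}.
$$
*If also $kJ\bar\delta^{1/3}\le c$, then $\mathcal R_k\le CkJ\bar\delta^{1/3}$.*

The first bound involves neither the sample size nor the minimal separation distance.

**Corollary 1.** *Let $\beta=(2\nu+2/3)/d$.*

*(1) For a quasi-uniform design in maximin order, the nearest neighbors graph with $m\ge C$ has $\mathcal E_\infty\le Cm^{-\beta}$.*

*(2) For a quasi-uniform design in random order, the nearest neighbors graph with $m\ge C\log n$ has $\mathcal E_\infty\le C(m^{-1}\log m)^{\beta}$ with probability at least $1-1/m$. If $m/(\log n)^{3d+1}\to\infty$, then $\mathcal R_k\to0$ in probability for every fixed $k$.*

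*(3) For any design and ordering, the adaptive radial graph with $A\ge C$ has $\mathcal E_\infty\le CA^{-d\beta}$. For a quasi-uniform design in random order, it satisfies $E|\mathrm{pa}(w_i)|^3\le C(A^d\log A)^3$ for all $i$.*

By part (3), a random ordering attains any prescribed accuracy with conditional distributions that can be computed in $O(n)$ expected operations.

## 4. Discussion

The insensitivity to ordering that Zhu et al. (2024) establish on growing domains fails on a fixed domain. Remote locations help in two ways: as parents they repair a coordinate ordering, and placed early in the ordering they make near neighbors sufficient. A random permutation provides such a placement, which supports the empirical finding of Guinness (2018).

The results have several limits. The lower bounds are proved for grids, and their constants come from a compactness argument. They concern the law of the process, so they bear directly on priors and simulation. They do not contradict the robustness of posterior inference from dense data reported by Datta et al. (2016). The upper bounds do not assert Kullback–Leibler convergence, and we do not claim that $\beta$ is optimal. Whether $m\to\infty$ suffices for nearest neighbors in random order remains open.

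# Supplementary Material

Section S1 proves three lemmas, and Section S2 proves the results of Section 3. We first fix notation.

The Fourier transform is unitary, $\imath^2=-1$, and $\langle\omega\rangle=(1+\|\omega\|^2)^{1/2}$. For a weight $p$, let $\|g\|_p^2=\int p|\hat g|^2$. The dual norm of a finitely supported signed measure $\lambda$ satisfies $\|\lambda\|_{p,*}^2=(2\pi)^{-d}\int|\lambda(e^{\imath\omega\cdot})|^2/p$. Put $p_\kappa=(\kappa^2+\|\omega\|^2)^s$. After multiplying $Z$ by a constant, its reproducing kernel Hilbert space $H$ has norm $\|\cdot\|=\|\cdot\|_{p_\phi}$, and $\operatorname{var}\lambda(Z)=\|\lambda\|_{p_\phi,*}^2$.

Let $X$ be finite and $x\notin X$. The *Newton function* of $x$ given $X$ (Müller & Schaback, 2009) is the unit vector $v$ in the span of the kernel sections at $X\cup\{x\}$ that vanishes on $X$ and has $v(x)>0$. It has three standard properties.

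- The value $v(x)$ is the conditional standard deviation at $x$ given $X$.
- The functional $\lambda=\langle v,\cdot\rangle_p$ is the standardized kriging residual. It is a measure on $X\cup\{x\}$ with mass $1/v(x)$ at $x$.
- If each point of a sequence is conditioned on all earlier ones, the Newton functions are orthonormal.

Let $u_i$ and $u_i^*$ be the Newton functions in $H$ of $w_i$ given $\mathrm{pa}(w_i)$ and given $\mathcal D_i$. Thus $r_i=\langle u_i,\cdot\rangle$. The functionals $r_i^*=\langle u_i^*,\cdot\rangle$ make $r_i^*(Z)$ independent standard normal variables.

A smooth even weight is *admissible* if $p\ge c\langle\omega\rangle^{2s}$ and $|\partial^\alpha p|\le C_\alpha\langle\omega\rangle^{2s-|\alpha|}$. Set $N=d+1$, $q=\lfloor s\rfloor+1$ and $\epsilon(v)=\|v\|_{H^{s-N}}$. For a Newton function of an admissible weight, $\hat v=\hat\lambda/p$, so
$$
\epsilon(v)^2\le C\int\langle\omega\rangle^{-2s-2N}|\lambda(e^{\imath\omega\cdot})|^2\,d\omega.\tag{S1}
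$$

We use the sampling inequality of Arcangéli et al. (2007). Let $D$ be a fixed box, and suppose every point of $D$ is within a sufficiently small distance $\eta$ of a finite set $X\subset D$. Then every $g\in H^s(\mathbb R^d)$ that vanishes on $X$ satisfies
$$
\|g\|_{L^2(D)}\le C\eta^s\|g\|_{H^s},\qquad\|g\|_{L^\infty(D)}\le C\eta^\nu\|g\|_{H^s}.\tag{S2}
$$

Localizing minimum-norm functions by cutoffs is a technique from numerical homogenization (Målqvist & Peterseim, 2014), on which Schäfer et al. (2021) also build. Step 2 of Lemma S2 adapts the inward-shift comparison of Savaré (1998).

## S1. Auxiliary Lemmas

### S1.1. A Screening Inequality for Arbitrary Conditioning Sets

**Lemma S1.** *Let $p$ be admissible and let $v$ be the Newton function of $x$ given any finite set $X$. Let $0<t\le1$, and let $\chi\in C_c^\infty$ equal $1$ on $B(x,t)$, with $|\partial^\alpha\chi|\le C_\alpha t^{-|\alpha|}$. Then*
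$$
\|\chi v\|_p^2\le1+Ct^{-2N-2q}\epsilon(v)^2,
$$
*where $C$ does not depend on $X$.*

*Proof.* Take $x=0$ and fix a coordinate $y_l$. The transform $\hat v$ is a trigonometric polynomial divided by $p$, so all its derivatives are $O(\langle\omega\rangle^{-2s})$. This justifies the integrations by parts below. Put
$$
T_j=\|\langle\omega\rangle^{s-N+j}\partial_l^j\hat v\|_{L^2},\qquad S_j=T_0+\dots+T_j\qquad(0\le j\le N).
$$

The function $y_l^{2N}v$ vanishes on $X\cup\{0\}$, so it is orthogonal to $v$. Integrating by parts $N$ times gives $\int\partial_l^N(p\overline{\hat v})\,\partial_l^N\hat v=0$. By Leibniz's rule, $T_N^2\le CT_NS_{N-1}$, so $T_N\le CS_{N-1}$.

For $1\le j<N$, one integration by parts gives $T_j^2\le CT_{j-1}(T_j+T_{j+1})$. If $T_{j+1}\le CS_j$, then $T_j^2\le CS_{j-1}(S_{j-1}+T_j)$, and hence $T_j\le CS_{j-1}$. By downward induction this holds for all $j\ge1$. Therefore $T_N\le CT_0$, that is,
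$$
\|y_l^Nv\|_{H^s}\le C\epsilon(v).
$$

Write $(1-\chi)v=\sum_l\mu_l\,y_l^Nv$ with $\mu_l=(1-\chi)y_l^N/\sum_ky_k^{2N}$. The derivatives of $\mu_l$ up to order $q$ are bounded by $Ct^{-N-q}$. Hence $\|(1-\chi)v\|_p\le Ct^{-N-q}\epsilon(v)$. Finally, $(1-\chi)v$ vanishes on $X\cup\{0\}$ and is orthogonal to $v$, so $\|\chi v\|_p^2=1+\|(1-\chi)v\|_p^2$. ∎

### S1.2. A Localized Basis

Assume Condition 1. Assign $i>n_0$ the level $j\ge2$ for which $8d^{1/2}2^{-j}\le\rho_i<16d^{1/2}2^{-j}$. At level $j$, partition $\Omega$ into dyadic cubes $Q$ of side $2^{-j}$. Let $G_Q$ be the set of indices of level $j$ with $w_i\in Q$, and let $\delta_Q$ be $\delta_i$ for the first of them. The closed concentric cube $3Q$ lies in $B(w_i,\rho_i)$ for every $i\in G_Q$.

**Lemma S2.** *If $\bar\delta$ is small enough, there are functions $\psi_i\in H$, $i\in G_Q$, that are supported in the interior of $3Q$, vanish on $\mathcal D_i$, are positive at $w_i$, and satisfy*
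$$
\sum_{i\in G_Q}\left(\|\psi_i-u_i\|^2+\|\psi_i-u_i^*\|^2\right)\le C\delta_Q^{2/3},\tag{S3}
$$
$$
\sum_{i\in G_Q}\psi_i(x)^2\le C(2^{-j}\delta_Q)^{2\nu}\qquad(x\in\Omega).\tag{S4}
$$

*Proof.* Let $Q$ have center $x_Q$ and side $\ell=2^{-j}$. The map $g\mapsto\ell^{-\nu}g(x_Q+\ell\,\cdot)$ is an isometry from the $p_\phi$ norm to the $p_\kappa$ norm, where $\kappa=\ell\phi$. We work in these coordinates. Then $Q$ is the unit cube centered at $0$, and $D=3Q\cap\Omega$ is a box with sides $2$ or $3$.

Let $X$ be the set of locations in $D$ that precede all of $G_Q$. Applying (b) at points slightly inside $D$ shows that every point of $D$ is within $C\delta_Q$ of $X$.

Choose a smooth radial $\varphi\ge0$ that equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. The weight $p=(\kappa^2+\|\omega\|^2+\varphi)^s\ge p_\kappa$ is admissible uniformly in $\kappa\le\phi$. Let $v_i$ be the Newton function for $p$ of $w_i$ given $\mathcal D_i\cap D$, let $\lambda_i$ be its functional, and put $\epsilon_i=\epsilon(v_i)$. The $v_i$ are orthonormal for $p$ and vanish on $X$.

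Set $\psi_i=\chi v_i$, where $0\le\chi\le1$ is smooth, equals $1$ on $2Q$ and is supported in the interior of $3Q$. The support and vanishing properties are immediate. Applying (S2) to unit vectors in the span of the $v_i$ gives $\sum_iv_i(y)^2\le C\delta_Q^{2\nu}$ on $D$. Undoing the scaling proves (S4).

*Step 1: the $i$th term of (S3) is at most $C\epsilon_i^2$.* Lemma S1 gives $\|\psi_i\|_{p_\kappa}^2\le\|\psi_i\|_p^2\le1+C\epsilon_i^2$. Fix a cutoff $\chi_1$ equal to $1$ on $3Q$. For smooth $g$,
$$
|\lambda_i(g)|\le C\epsilon_i\|\chi_1g\|_{H^{s+N}}.\tag{S5}
$$

Take a fixed set in $Q$ that is unisolvent for polynomials of degree less than $q$, and move its points to nearby points of $X$. This gives measures $\pi_\alpha$ on $X$, of bounded total variation, dual to the monomials $y^\alpha$ with $|\alpha|<q$. The measure
$$
\tilde\lambda_i=\lambda_i-\sum_{|\alpha|<q}\lambda_i(y^\alpha)\pi_\alpha
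$$
annihilates these monomials and still satisfies (S5). By Taylor's theorem, $|\tilde\lambda_i(e^{\imath\omega\cdot})|\le C\epsilon_i\|\omega\|^q$ for $\|\omega\|\le2$.

Since $\pi_\alpha(v_i)=0$, we have $\|\tilde\lambda_i\|_{p,*}^2\le1+C\epsilon_i^2$. The weights $p$ and $p_\kappa$ agree outside $B(0,2)$, so
$$
\|\tilde\lambda_i\|_{p_\kappa,*}^2\le\|\tilde\lambda_i\|_{p,*}^2+C\epsilon_i^2\int_{\|\omega\|\le2}\|\omega\|^{2q-2s}d\omega\le1+C\epsilon_i^2.
$$

Let $u$ be $u_i$ or $u_i^*$. It vanishes on $\mathcal D_i\cap D$, so $\tilde\lambda_i(u)=u(w_i)/v_i(w_i)$. Because $\psi_i$ vanishes on $\mathcal D_i$,
$$
\langle u,\psi_i\rangle_{p_\kappa}=\frac{v_i(w_i)}{u(w_i)}=\frac1{\tilde\lambda_i(u)}\ge(1+C\epsilon_i^2)^{-1/2}\ge1-C\epsilon_i^2.
$$
Expanding the square gives $\|\psi_i-u\|_{p_\kappa}^2\le C\epsilon_i^2$.

*Step 2: $\sum_i\epsilon_i^2\le C\delta_Q^{2/3}$.* Let $g$ be real and supported in a fixed ball, with $\|g\|_{H^{s+1}}\le1$. Let $g_D$ and $g_X$ be the functions of least $p$ norm that agree with $g$ on $D$ and on $X$. Both have bounded norm, and
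$$
\Gamma^2:=\|g_D-g_X\|_p^2=\|g_D\|_p^2-\|g_X\|_p^2.
$$
Since $\lambda_i(g)=\langle v_i,g_D-g_X\rangle_p$, Bessel's inequality gives $\sum_i\lambda_i(g)^2\le\Gamma^2$.

Fix a smooth probability density $\vartheta$ supported in $Q$. For $0<t\le1/2$, define
$$
V_tG(y)=\int G\{(1-t)y+tz\}\vartheta(z)\,dz.
$$
Then
$$
\|V_tG\|_p\le(1+Ct)\|G\|_p,\qquad\|V_tG\|_p\le Ct^{-s}\|G\|_{L^2},\qquad\|V_tg-g\|_p\le Ct.
$$
The first bound follows from translation invariance and $|\omega^{\mathsf T}\nabla p|\le Cp$. The second follows from the decay of $\hat\vartheta$, and the third from differentiating in $t$.

As $D$ is convex, the values of $V_tG$ on $D$ depend only on those of $G$ on $D$. Hence
$$
V_tg_X+V_t\{(g_D-g_X)1_D\}+(g-V_tg)
$$
equals $g$ on $D$. The function $g_D-g_X$ vanishes on $X$, so (S2) and the minimality of $g_D$ give
$$
\|g_D\|_p\le\|g_X\|_p+Ct+C(\delta_Q/t)^s\Gamma.
$$
Thus $\Gamma^2\le Ct+C(\delta_Q/t)^s\Gamma$, and so $\Gamma^2\le Ct+C(\delta_Q/t)^{2s}$. Since $s>1$, the choice $t=\delta_Q^{2/3}$ yields $\Gamma^2\le C\delta_Q^{2/3}$.

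Applying this to the real and imaginary parts of $\chi_1e^{\imath\omega\cdot}$ gives
$$
\sum_i|\lambda_i(e^{\imath\omega\cdot})|^2\le C\delta_Q^{2/3}\langle\omega\rangle^{2s+2}.
$$
Now (S1) proves the claim, because $2N-2>d$. Steps 1 and 2 give (S3). ∎

### S1.3. Limits of Local One-Sided Recursions

Let $f$ be even, continuous, integrable, positive almost everywhere and vanishing at infinity. Suppose that $K_f(x)=(2\pi)^{-d}\int e^{\imath\omega^{\mathsf T}x}f(\omega)d\omega$ is real analytic outside finitely many points of the first coordinate axis. Fix disjoint open cubes $U_0$ and $U$.

**Lemma S3.** *Along a sequence with $h\le\rho\to0$, let $Y$ be a centered Gaussian field on $h\mathbb Z^d\cap(U_0\cup U)$. Let $\gamma_z$ be real weights indexed by $z\in h\mathbb Z^d$ with $\|z\|\le\rho$. Assume the following.*

*(i) The variables $\xi(w)=\sum_z\gamma_zY(w+z)$, for lattice points whose closed $\rho$-ball lies in $U$, are independent standard normal and independent of $Y$ on $U_0$.*

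*(ii) For fixed $b$ and $C$, the symbol $a(\omega)=h^{-d/2}\sum_z\gamma_ze^{\imath\omega^{\mathsf T}z}$ satisfies $|a(\omega)|\le C\rho^{-b}\langle\omega\rangle^s$.*

*Then $h^{2d}\sum_{w,w'}|\operatorname{cov}\{Y(w),Y(w')\}-K_f(w-w')|$ does not tend to zero.*

*Proof.* Suppose that it does.

*Step 1: a polynomial limit.* For each multi-index $\alpha$ there is a Schwartz function $F_\alpha$ with $(\imath y)^\alpha=\int F_\alpha(\eta)e^{\imath\eta^{\mathsf T}y}d\eta$ for $\|y\|\le1$. Hence
$$
|\partial^\alpha a(\omega)|=\rho^{|\alpha|}\left|\int F_\alpha(\eta)a(\omega+\eta/\rho)d\eta\right|\le C_\alpha\rho^{|\alpha|-b-s}\langle\omega\rangle^s.
$$
Fix an integer $N_1>b+s$, and let $P_h$ be the Taylor polynomial of $a$ at $0$ of degree $N_1-1$. Then $|a-P_h|\le o(1)\langle\omega\rangle^{N_1+s}$.

Put $t_h=\max(1,\|P_h\|)$, using any norm on polynomials of that degree. Along a subsequence, $P_h/t_h\to P$ and $1/t_h\to\sigma$, where
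$$
\max(\|P\|,\sigma)=1.\tag{S6}
$$

*Step 2: the limiting equation.* For real $g\in C_c^\infty(U)$ and small $\rho$,
$$
t_h^{-1}h^{d/2}\sum_wg(w)\xi(w)=h^d\sum_wg_h(w)Y(w),\qquad g_h=t_h^{-1}h^{-d/2}\sum_z\gamma_zg(\cdot-z).
$$
Since $\hat g_h=\bar a\hat g/t_h$, the functions $g_h$ converge uniformly to the element of $C_c^\infty(U)$ with transform $\bar P\hat g$.

By (i), the variance of the left side tends to $\sigma^2\int g^2$. Its covariance with $h^d\sum g_0(w)Y(w)$ is zero for real $g_0\in C_c^\infty(U_0)$. Computing the same limits from the right side, using the assumed convergence of covariances, gives
$$
\int|P|^2f|\hat g|^2=\sigma^2\int|\hat g|^2,\qquad\int Pf\,\overline{\hat g}\,\hat g_0=0.\tag{S7}
$$
The first identity extends to complex $g$ because $|P|^2f$ is even.

*Step 3: the contradiction.* The second identity says that the distribution $P(-\imath\partial)K_f$ vanishes on the open set $U-U_0$. This distribution is analytic outside a finite set, whose complement is connected because $d\ge2$. It is therefore supported on that finite set. Consequently
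$$
(Pf)(\omega)=\sum_jR_j(\omega)e^{-\imath x_j\omega_1}
$$
for finitely many polynomials $R_j$ and real numbers $x_j$.

Suppose $P\ne0$, and let $\mathbf e_2$ be the second coordinate vector. For almost every $\omega$, the function $t\mapsto(Pf)(\omega+t\mathbf e_2)$ is a nonzero polynomial. Since $f$ vanishes at infinity, $|P|^2f=|Pf|^2/f$ tends to infinity along these lines.

Replace a nonzero $g$ by $e^{\imath t\mathbf e_2^{\mathsf T}x}g$ in the first identity of (S7). By Fatou's lemma the left side diverges as $t\to\infty$, while the right side is constant. Hence $P=0$. Then (S7) gives $\sigma=0$, contradicting (S6). ∎

## S2. Proofs of the Theorems and Corollary

### S2.1. Proof of Theorem 1

By (2), it suffices to bound $\mathcal E_{\rm cov}$. Choose open cubes $U_0,U\subset(1/4,3/4)^d$, separated by a hyperplane orthogonal to $v$, such that $U_0$ comes first in the ordering.

For the nearest neighbors graph, let $\rho$ be the distance from a location in $U$ to its farthest parent. Exactly one of each pair of nonzero displacements $\pm z$ leads to a predecessor, so $h\le\rho\le C(m/n)^{1/d}$ when $m/n$ is small.

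If the theorem fails, there is therefore a sequence with $\rho\to0$ and $\mathcal E_{\rm cov}\to0$. For either graph, the parent sets in $U$ are translates of one another. They lie within distance $\rho$ and contain every closer predecessor. By stationarity, $r_i(g)=\sum_z\gamma_zg(w_i+z)$ with the same weights for all $w_i\in U$. Thus $Y=\hat Z$ satisfies (i) of Lemma S3, and $f=1/p_\phi$ has the required properties. It remains to verify (ii).

Cover $U$ by at most $C\rho^{-d}$ disjoint cubes $Q$ of side $\rho/(4d^{1/2})$. For $w_i\in Q\cap U$, let $v_i$ be the Newton function in $H$ of $w_i$ given $\mathcal D_i\cap3Q$, which is a subset of $\mathrm{pa}(w_i)$. Let $\chi$ be a cutoff equal to $1$ on $2Q$ and supported in $3Q$. Then $\chi v_i$ vanishes on $\mathcal D_i$.

For $u\in\{u_i,u_i^*\}$, we have $\langle u,\chi v_i\rangle=v_i(w_i)/u(w_i)\ge1$, since further conditioning reduces variance. By Lemma S1,
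$$
\|\chi v_i-u\|^2\le\|\chi v_i\|^2-1\le C\rho^{-2N-2q}\epsilon(v_i)^2.
$$
Let $g_\omega=\chi_1e^{\imath\omega\cdot}$, where $\chi_1$ is a fixed cutoff equal to $1$ on $\Omega$. Then $\|g_\omega\|\le C\langle\omega\rangle^s$. Within a cube the $v_i$ are orthonormal, so (S1) and Bessel's inequality give $\sum\epsilon(v_i)^2\le C$. Summing over cubes,
$$
\sum_{w_i\in U}\|u_i-u_i^*\|^2\le C\rho^{-2b},\qquad b=N+q+d/2.
$$
The $u_i^*$ are also orthonormal, so
$$
\sum_{w_i\in U}|r_i(g_\omega)|^2\le2\|g_\omega\|^2\Big(1+\sum_{w_i\in U}\|u_i-u_i^*\|^2\Big)\le C\rho^{-2b}\langle\omega\rangle^{2s}.
$$
The left side equals $|U\cap\mathcal D|\,h^d|a(\omega)|^2\ge c|a(\omega)|^2$. This proves (ii), and Lemma S3 gives a contradiction. ∎

### S2.2. Proof of Theorem 2

Suppose $h\to0$ and $\mathcal R_k\to0$ along a sequence. Put $R=h^{-1/(d+2)}$, so that $\rho\le Rh$. Let $x_c$ be the center of the ordering, and set
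$$
x_*=x_c+(1,\eta,\dots,\eta^{d-1})/4,\qquad\eta=1/(3R).
$$
Let $z$ be a nonzero integer vector with $\|z\|\le R$. Its first nonzero coordinate dominates, so $|z^{\mathsf T}(x_*-x_c)|\ge\eta^{d-1}/8$. Since $hR^2=R^{-d}$, the sign of
$$
\|x+hz-x_c\|^2-\|x-x_c\|^2=2hz^{\mathsf T}(x-x_c)+h^2\|z\|^2
$$
is constant over $x\in B(x_*,cR^{-d})$ for large $R$. The parent sets in this ball are therefore translates of one another.

Let $x_0$ be a grid point nearest to $x_*$. Choose a multiple $\ell\asymp R^{-d}$ of $h$ such that the ball contains $x_0+\ell[-q-3,q+3]^d$. Define
$$
Y(y)=\binom{2q}{q}^{-1/2}\ell^{-\nu}\sum_{j=0}^q(-1)^j\binom qj\hat Z\{x_0+\ell(y+j\mathbf e_1)\}.
$$
We apply Lemma S3 with $U=(0,1)^d$ and $U_0=U-(q+2)\mathbf e_1$. The spacing is $h'=h/\ell\asymp R^{-2}$, the radius is $\rho'=Rh'\asymp R^{-1}$, and the weights are $\ell^\nu$ times those of $r_i$.

The variables $\xi(w)$ are normalized differences of disjoint collections of the $r_i(\hat Z)$, taken at rescaled locations with $y_1>0$. The field $Y$ on $U_0$ involves only locations with $y_1<-1$. These come earlier for large $R$, because $x_*-x_c\to\mathbf e_1/4$. So (i) holds.

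The rescaled residual has unit dual norm for $p_{\ell\phi}\le C\langle\omega\rangle^{2s}$. Testing it on $e^{\imath\omega\cdot}$ times a cutoff gives
$$
|a(\omega)|\le Ch'^{-d/2}\langle\omega\rangle^s\le C\rho'^{-d}\langle\omega\rangle^s,
$$
which is (ii).

If $\hat Z$ is replaced by $Z$ in the definition of $Y$, the spectral density increases, as $\ell\to0$, to
$$
f(\omega)=\binom{2q}q^{-1}|1-e^{\imath\omega_1}|^{2q}\|\omega\|^{-2s}.
$$
The function $K_f$ is a finite difference along $\mathbf e_1$ of a multiple of $\|x\|^{2\nu}$, or of $\|x\|^{2\nu}\log\|x\|$ when $\nu$ is an integer. Thus $f$ has the required properties.

Each $Y(y)\pm Y(y')$ involves at most $2q+2=k$ locations. By polarization, $\mathcal R_k\to0$ implies that the covariance of $Y$ converges uniformly to $K_f$. This contradicts Lemma S3. ∎

### S2.3. Proof of Theorem 3

Couple the processes by setting $r_i(\hat Z)=r_i^*(Z)$ for every $i$. They then agree at $w_1,\dots,w_{n_0}$. The basis of Lemma S2 is triangular, so on $\mathcal D$ there is a unique expansion
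$$
\hat Z-Z=\sum_{i>n_0}\Delta_i\psi_i.
$$
Applying $r_l$ for $l>n_0$ gives $M\Delta=\zeta$, where $M_{li}=\langle u_l,\psi_i\rangle$ and $\zeta_l=r_l^*(Z)-r_l(Z)$. Subscripts $Q$ denote blocks indexed by $G_Q$. By (S3), $E\|\zeta_Q\|^2\le C\delta_Q^{2/3}$.

Put $\theta=\bar\delta^{1/3}$. Since the $u_i^*$ are orthonormal,
$$
(M-I)_{li}=\langle u_l-u_l^*,\psi_i\rangle+\langle u_l^*,\psi_i-u_i^*\rangle.
$$
By (S3), the map $(x_i)\mapsto\sum_{i\in G_Q}x_i\psi_i$ has bounded norm from Euclidean space to $H$. Using (S3) again, every block of $M-I$ has operator norm at most $C\theta$.

Let $Q,Q'$ have levels $j,j'$. Suppose $M_{li}\ne0$ for some $l\in G_Q$ and $i\in G_{Q'}$ with $i\ne l$. Then $i<l$, since $\psi_i$ vanishes on $\mathcal D_i$. The supports of $r_l$ and $\psi_i$ also meet, so $\|w_l-w_i\|\le\Lambda\rho_l+\rho_i$. By (c), $\rho_l\le\Lambda\rho_i$. Hence $j'\le j+j_0$ with $j_0=\log_2(2\Lambda)$, and $Q\cup Q'$ has diameter at most $C2^{-j'}$.

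Each $Q$ therefore interacts with boundedly many cubes at each level $j'\le j+j_0$, and with no others. Writing $Q'\sim Q$ for these cubes,
$$
\|\Delta_Q\|\le\|\zeta_Q\|+C\theta\sum_{Q'\sim Q}\|\Delta_{Q'}\|.\tag{S8}
$$

Let $a_j$ and $z_j$ be the maxima of $\|\Delta_Q\|$ and $\|\zeta_Q\|$ over level $j$. Only finitely many are nonzero. By (S8), $a_j\le z_j+C\theta\sum_{j'\le j+j_0}a_{j'}$. Multiply by $2^{-\nu j/2}$ and sum over $j$. For small $\delta_0$ the last term is absorbed, leaving
$$
\sum_j2^{-\nu j/2}a_j\le2\sum_j2^{-\nu j/2}z_j.
$$

At level $j$ we have $\delta_Q\le Cj\delta$, and each point lies in the interior of at most $3^d$ cubes $3Q$. By (S4),
$$
\max_{\mathcal D}|\hat Z-Z|\le C\sum_j(j\delta2^{-j})^\nu a_j\le C\delta^\nu\sum_j2^{-\nu j/2}z_j.
$$
A nonzero centered Gaussian vector $\zeta$ satisfies $E\exp\{\|\zeta\|^2/(4E\|\zeta\|^2)\}\le\sqrt2$. There are $2^{jd}$ cubes at level $j$, so $Ez_j^2\le Cj(j\delta)^{2/3}$. Minkowski's inequality now gives $\mathcal E_\infty^{1/2}\le C\delta^{\nu+1/3}$.

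For the second claim, there are at most $CJ$ levels. Taking $L^2$ norms in (S8) shows that $(E\|\Delta_Q\|^2)^{1/2}\le C\theta$ for all $Q$ when $J\theta$ is small. A combination $L$ of $k$ values is nonzero on the basis functions of at most $CkJ$ cubes. For each of them, $\sum_{i\in G_Q}L(\psi_i)^2\le C\operatorname{var}L(Z)$. Therefore
$$
\operatorname{var}L(\hat Z-Z)\le C(kJ\theta)^2\operatorname{var}L(Z),
$$
and the triangle inequality gives the bound on $\mathcal R_k$. ∎

### S2.4. Proof of Corollary 1

In a quasi-uniform design, a ball of radius $t\in[Cn^{-1/d},d^{1/2}]$ centered in $\Omega$ contains order $nt^d$ locations. In parts (1) and (2), take $n_0=m+1$ and $\rho_i=c_1(m/i)^{1/d}$, with $c_1$ small and then $\Lambda$ large. These radii decrease, so (c) holds.

*Maximin ordering.* Let $l_i=\operatorname{dist}(w_i,\mathcal D_i)$ for $i\ge2$. The first $i$ locations are $l_i$-separated, so $l_i\le Ci^{-1/d}$. The closed balls of radius $l_i$ around $\mathcal D_i$ cover $\mathcal D$, and each contains at most $Cnl_i^d$ locations, so $l_i\ge ci^{-1/d}$.

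Thus every $\mathcal D_i$ is quasi-uniform. Counting points in balls gives (a), and (b) holds with $\delta_i=Cm^{-1/d}$. Theorem 3 proves part (1).

*Random ordering.* Given $w_i$, the number of predecessors in a ball is hypergeometric. Its mean is at most $m/2$ for $B(w_i,\rho_i)$. It is at least $2m$ for $B(w_i,\Lambda\rho_i)$, unless that ball contains $\Omega$. Binomial Chernoff bounds remain valid for sampling without replacement (Hoeffding, 1963, Theorem 4). So (a) fails for some $i$ with probability at most $2ne^{-m/6}$.

Put $\delta_i=C_1(m^{-1}\log i)^{1/d}$. Partition $\Omega$ into congruent cubes with diameter between $\delta_i\rho_i/2$ and $\delta_i\rho_i$. For large $C_1$ there are at most $i$ cubes. Each misses $\mathcal D_i$ with probability at most $\exp\{-ci(\delta_i\rho_i)^d\}\le i^{-4}$. Hence (b) fails for some $i$ with probability at most $\sum_{i>m}i^{-3}$.

For $m\ge C\log n$, the two failure probabilities sum to at most $1/m$, and $\bar\delta\le C_1(m^{-1}\log n)^{1/d}\le\delta_0$. Since $\log i\le C\log m\,\log(8d/\rho_i)$, we have $\delta\le C(m^{-1}\log m)^{1/d}$. Also $J\le C\log n$. Both claims of part (2) follow from Theorem 3.

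*Adaptive radii.* The functions in (1) are $1/5$-Lipschitz and nonincreasing in $i$. Put $\rho_i=\rho_i(w_i)$, with $\rho_1=\infty$, and let $n_0$ be the last index with $\rho_i>2d^{1/2}$. All radii up to $n_0$ then exceed $d^{1/2}$, so those parent sets are complete.

Part (a) holds with $\Lambda=2$, and (b) holds with $\delta_i=6/(5A)$. Under the hypothesis of (c), $\rho_i\le\rho_j+(2\rho_i+\rho_j)/5$, so $\rho_i\le2\rho_j$. Theorem 3 gives the error bound.

For the parent counts, fix $i\ge2$, condition on $w_i$, and put $t_l=2^lC_2A(i^{-1}\log A)^{1/d}$. If $\rho_i>t_l$, then for some $l'\ge l$ a point of $\Omega$ within $t_{l'}$ of $w_i$ is farther than $t_{l'}/(10A)$ from $\mathcal D_i$. One of $CA^d$ predetermined balls of radius $t_{l'}/(20A)$, centered in $\Omega$, then contains no predecessor. For large $C_2$,
$$
\operatorname{pr}(\rho_i>t_l)\le\sum_{l'\ge l}CA^d\exp(-cC_2^d2^{l'd}\log A)\le C\exp(-2^l).
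$$
The number $N_l$ of predecessors within $t_l$ of $w_i$ satisfies $EN_l^6\le C(it_l^d)^6$, again by comparison with the binomial. Therefore
$$
E|\mathrm{pa}(w_i)|^3\le EN_0^3+\sum_{l\ge0}\{EN_{l+1}^6\operatorname{pr}(\rho_i>t_l)\}^{1/2}\le C(A^d\log A)^3.\qquad∎
$$
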